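\documentclass[10pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dualprod}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Desingularization of arbitrary vortex equilibria]{Desingularization of arbitrary vortex equilibria for the Euler equation}
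\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every critical point of the Kirchhoff--Routh function of a bounded planar Lipschitz domain is a limit of smooth stationary solutions of the incompressible Euler equation with concentrated vorticity. No nondegeneracy, stability or symmetry is assumed. The same holds for all relative equilibria of point vortices in the plane. Each smooth vortex contains an arbitrarily small amount of vorticity of the opposite sign. We show that this cannot be avoided: no stationary vortex of constant sign exists near a fold of the Robin function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular stationary solutions}

A stationary flow of an ideal fluid in a domain $\Omega \subset \R^2$ is a solution of
\begin{equation}\label{eqEuler}
  \nabla \cdot \mathbf{v}=0, \qquad \mathbf{v}\cdot \nabla \mathbf{v}=-\nabla p .
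\end{equation}
Locally $\mathbf{v}=(\nabla \psi)^\perp$, where $(a,b)^\perp=(b,-a)$, and the vorticity $\omega=-\Delta\psi$ satisfies $\mathbf{v}\cdot\nabla\omega=0$. We identify $\R^2$ with $\C$; a dot always denotes the real scalar product.

Let $\Omega$ be bounded, connected and Lipschitz. The flux across $\partial\Omega$ and the circulations around the holes are prescribed by means of a harmonic field $\mathbf{v}_0=(\nabla\psi_0)^\perp$. We only use that $\mathbf{v}_0$ is divergence-free and curl-free in $\Omega$, and $\psi_0$ may be multivalued. Let
\[
  G(x,y)=\Gamma(x-y)+H(x,y), \qquad \Gamma(x)=\frac{1}{2\pi}\log\frac{1}{\abs{x}},
\]
be the hydrodynamic Green function of $-\Delta$: the function $G(\cdot,y)$ vanishes on the outer boundary, and it is constant with zero flux on the boundary of each hole. The flow with compactly supported vorticity $\omega$ and with the boundary data of $\mathbf{v}_0$ is
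\begin{equation}\label{eqBiotSavart}
  \mathbf{v}=\mathbf{v}_0+(\nabla G\omega)^\perp, \qquad G\omega(x)=\int_\Omega G(x,y)\,\omega(y)\,dy .
\end{equation}
Point vortices of strengths $\kappa_1,\dotsc,\kappa_k\in\R\setminus\{0\}$, placed at distinct points $x_1,\dotsc,x_k$ of $\Omega$, are at rest exactly when $(x_1,\dotsc,x_k)$ is a critical point of the Kirchhoff--Routh function \cite{Lin}
\[
  \W(x_1,\dotsc,x_k)=\frac12\sum_{i\ne j}\kappa_i\kappa_jG(x_i,x_j)+\sum_{i=1}^k\frac{\kappa_i^2}{2}H(x_i,x_i)+\sum_{i=1}^k\kappa_i\psi_0(x_i).
\]

\subsection{Desingularization without nondegeneracy}

D.~Smets and J.~Van Schaftingen \cite[Theorem 1]{SVS} showed that a single vortex which maximizes $\W$ is a limit of classical solutions of \eqref{eqEuler}. In the other direction, concentrated stationary vorticities can only accumulate at critical points of $\W$, see G.~Wang and B.~Zuo \cite{WangZuo}. This leaves the question, formulated for instance in \cite[\S 1.3]{Wang}, whether every critical point is obtained in this way. The answer is affirmative.

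\begin{theorem}\label{thmMain}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $\mathbf{v}_0$ be a harmonic field in $\Omega$, let $\kappa_1,\dotsc,\kappa_k\in\R\setminus\{0\}$, and let $(x_1,\dotsc,x_k)$ be any critical point of $\W$. Let $\eta>0$ and $d\in\N$. For every small $\eps>0$ there exists a solution $\mathbf{v}_\eps\in C^\infty(\Omega)$ of \eqref{eqEuler}, of the form \eqref{eqBiotSavart}, whose vorticity $\omega_\eps=\sum_{i=1}^k\omega_{\eps,i}$ satisfies
\begin{equation}\label{eqSize}
  \supp\omega_{\eps,i}\subset B(x_i,\eps),\qquad \abs{\omega_{\eps,i}}\le \frac{C}{\eps^{2}},\qquad \int_\Omega\abs{\omega_{\eps,i}}\le(1+\eta)\abs{\kappa_i},
\end{equation}
with $C$ independent of $\eps$, and
\begin{equation}\label{eqMoments}
  \int_\Omega\omega_{\eps,i}=\kappa_i,\qquad \int_\Omega(x-x_i)^m\,\omega_{\eps,i}(x)\,dx=0\quad\text{for $1\le m\le d$}.
\end{equation}
\end{theorem}

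The powers in \eqref{eqMoments} are complex powers. Thus the circulations and the centers of vorticity are exactly the prescribed ones, and, locally away from the points $x_i$, the field $\mathbf{v}_\eps$ differs from that of the point vortices by $O(\eps^{d+1})$.

In \cite{SVS} the vorticity has a constant sign in each vortex, which would correspond to $\eta=0$ in \eqref{eqSize}. Theorem~\ref{thmMain} is false with $\eta=0$, already for one vortex and $\mathbf{v}_0=0$, and whatever circulation and profile one allows. In that case $\W$ is a multiple of the Robin function $R(x)=H(x,x)$. We call $x_*$ a \emph{fold} of $R$ if for some unit vector $e$
\[
  \nabla R(x_*)=0,\qquad D^2R(x_*)e=0,\qquad D^3R(x_*)[e,e,e]\ne0 .
\]

\begin{theorem}\label{thmFold}
Let $\Omega\subset\R^2$ be a bounded simply-connected Lipschitz domain and let $x_*$ be a fold of its Robin function. There exists $\eps>0$ such that, if $\omega\in L^\infty(\Omega)$ is nonnegative, is supported in $B(x_*,\eps)$ and solves $\nabla\cdot(\omega(\nabla G\omega)^\perp)=0$ in the sense of distributions, then $\omega=0$.
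\end{theorem}

An explicit analytic domain with a fold is given in Section~\ref{sectExample}.

\medskip

To our knowledge, the earlier existence results all place a condition on the critical point. The variational constructions of B.~Turkington \cite{Turkington}, of \cite{SVS} and of D.~Cao, G.~Wang and W.~Zhan \cite{CWZ} apply to extrema. The closest result to Theorem~\ref{thmMain} is due to D.~Cao, Z.~Liu and J.~Wei \cite{CLW,CLW2}, who treat any number of vortices at a $C^1$-stable critical point, for example an isolated one of nonzero degree. Vortex patches are obtained in \cite{CPY}, and critical points of minimax type are considered by T.~Bartsch and A.~Pistoia \cite{BP}. Y.~Long, Y.~Wang and C.~Zeng \cite{LWZ} work at nondegenerate critical points. In the plane, Z.~Hassainia and M.\,H.~Wheeler \cite{HW} and R.\,M.~Chen, S.~Walsh and M.\,H.~Wheeler \cite{CWW} desingularize relative equilibria into patches and hollow vortices, under a nondegeneracy condition which takes the symmetries into account.

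Our construction replaces each point vortex by a small cluster: a dominant vortex surrounded by a ring of weak dipoles. The cluster is at rest by itself, and its first complex moments can be prescribed at will near zero. These moments serve as controls to cancel the force and the torque on each cluster. By unique continuation, they act at first order in every direction, except possibly along a rigid motion of the whole configuration. For such a motion the remaining equation is exactly quadratic, and Hadamard's formula shows that it is either trivial or indefinite.

Several ingredients have precedents. Nested polygons are classical equilibria \cite{Aref}, and clusters of vortices appear in the work of K.\,A.~O'Neil \cite{ONeil}, of B.~Gebhard \cite{Gebhard} and of M.~del Pino, P.~Esposito and M.~Musso \cite{dPEM}. The identities attached to rigid motions are used to absorb a cokernel in \cite{HW,CWW}. Regular zeros of quadratic maps are a standard tool in control theory \cite[Chapter 20]{AS}. The proof of Theorem~\ref{thmFold} is a quantitative form of the combination of the Pohozaev identity with the isoperimetric inequality, which goes back to P.-L.~Lions \cite{Lions} and S.~Kesavan and F.~Pacella \cite{KP}. An argument of the same family was used by J.~G\'omez-Serrano, J.~Park, J.~Shi and Y.~Yao \cite{GPSY} to prove the radial symmetry of nonnegative compactly supported stationary vorticities in the plane.

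\medskip

The clusters are built in Section~\ref{sectCluster}. Section~\ref{sectExistence} contains the existence result, in a form which also covers the plane and rotating frames; other unbounded domains are not treated. Theorem~\ref{thmFold} is proved in Section~\ref{sectFold}. In Section~\ref{sectEuler} we deduce Theorem~\ref{thmMain} and its counterpart for rotating and translating vortices. The appendix collects two properties of the Green function.

\section{Clusters of point vortices in the plane}
\label{sectCluster}

Let $\mathfrak{e}=\{z\mapsto a+\ii\beta z : a\in\C,\ \beta\in\R\}$ be the space of infinitesimal rigid motions. A field $X\in\mathfrak{e}$ is divergence-free, $X\cdot\nabla$ commutes with $\Delta$, and
\begin{equation}\label{eqKilling}
  \bigl(X(x)-X(y)\bigr)\cdot\nabla\Gamma(x-y)=0 .
\end{equation}
Given a finite set $J$, strengths $\gamma\in\R^J$ and distinct positions $z\in\C^J$, we define the forces and the moments
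\[
  F_j(\gamma,z)=\gamma_j\sum_{l\ne j}\gamma_l\nabla\Gamma(z_j-z_l),\qquad Q_m(\gamma,z)=\sum_{j\in J}\gamma_jz_j^m .
\]

\begin{proposition}\label{propCluster}
Let $M\ge1$ and $\eta>0$. There exist nonzero strengths $(\hat\gamma_j)_{j\in J}$ and distinct points $(\hat z_j)_{j\in J}$ of $B(0,\frac12)$, with $2\le\abs{J}<\infty$ and $\sum_j\abs{\hat\gamma_j}<1+\eta$, that have the following property. If $\pi_V$ is the orthogonal projection of $\C^J$ onto the real subspace
\[
  V=\Bigl\{\xi\in\C^J : \sum_{j\in J}\xi_j\cdot X(\hat z_j)=0\text{ for every }X\in\mathfrak{e}\Bigr\},
\]
then the map $(\pi_VF,Q_0,Q_1,\dotsc,Q_M)$ takes the value $(0,1,0,\dotsc,0)$ at $(\hat\gamma,\hat z)$, and its differential at this point is onto $V\times\R\times\C^M$.
\end{proposition}

\begin{proof}
We omit the hats. Let $n=2M+1$ and $\tau>n$, and set
\[
  \gamma_0=\frac{\tau^2-2n+1}{\tau^2+2n+1},\quad \alpha=\frac{2n(\tau+1)}{\tau^2+2n+1},\quad \beta=-\frac{2n(\tau-1)}{\tau^2+2n+1},\quad\lambda=\frac{\tau+n}{2n}>1 .
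\]
Choose $0<b<a<2^{-n}$ with $a/(a-b)=\lambda$. We put the strength $\gamma_0$ at the origin, $\alpha/n$ at each vertex of the outer polygon $\{z^n=a\}$, and $\beta/n$ at each vertex of the inner polygon $\{z^n=b\}$. Then $Q_0=1$ and $Q_1=\dots=Q_M=0$, and $\sum_j\abs{\gamma_j}<1+\eta$ if $\tau$ is large.

For $0\le m\le n-1$, write
\[
  L=n\lambda(\lambda-1),\qquad \nu_m=\frac{n-1-2m}{2n},\qquad \mu_m=\sum_{l=0}^{m-1}\nu_l=\frac{m(n-m)}{2n}.
\]
The partial fraction expansion of $bz^m/(z^n-b)$ and its derivative give, when $z^n=a$,
\begin{equation}\label{eqSumOther}
  \frac1n\sum_{w^n=b}\frac{w^{m+1}}{z-w}=(\lambda-1)z^m,\qquad
  \frac1n\sum_{w^n=b}\frac{w^{m+1}}{(z-w)^2}=\bigl(L-m(\lambda-1)\bigr)z^{m-1}.
\end{equation}
By induction on $m$, summing over the $n$-th roots of unity $\zeta\ne1$,
\begin{equation}\label{eqSumSame}
  \frac1n\sum_{\zeta}\frac{\zeta^{m+1}}{1-\zeta}=-\nu_m,\qquad \frac1n\sum_{\zeta}\frac{\zeta-\zeta^{m+1}}{(1-\zeta)^2}=-\mu_m .
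\end{equation}
The formulas on the inner polygon are obtained by exchanging the two polygons, which replaces $\lambda$ by $1-\lambda$. The force at the origin vanishes by symmetry. By \eqref{eqSumOther} and \eqref{eqSumSame} with $m=0$, the other equilibrium conditions $\sum_{l\ne j}\gamma_l/(z_j-z_l)=0$ read
\[
  \gamma_0+\alpha\nu_0+\beta\lambda=0,\qquad\gamma_0+\beta\nu_0+\alpha(1-\lambda)=0,
\]
and our parameters satisfy them. Hence $F=0$.

We prove the surjectivity by duality. The composition of our map with a linear form can be written
\[
  \re\Bigl(\frac12\sum_{j\ne l}\gamma_j\gamma_l\frac{\xi_j-\xi_l}{z_j-z_l}+\sum_j\gamma_jP(z_j)\Bigr),
\]
where $\xi\in V$ and $P(z)=\sum_{m=0}^MP_mz^m$ with $P_0\in\R$. Assume that its differential vanishes, that is, for every $j$,
\begin{equation}\label{eqDual}
  \sum_{l\ne j}\gamma_l\frac{\xi_j-\xi_l}{(z_j-z_l)^2}=P'(z_j),\qquad
  \re\Bigl(\sum_{l\ne j}\gamma_l\frac{\xi_j-\xi_l}{z_j-z_l}+P(z_j)\Bigr)=0 .
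\end{equation}
It suffices to show that $P=0$ and that $\xi_j=X(z_j)$ for some $X\in\mathfrak{e}$, since then $\xi\in V\cap V^\perp$. For this purpose we may subtract a constant from $\xi$ and assume that it vanishes at the origin. We expand $\xi_j=\sum_{m=0}^{n-1}p_mz_j^{m+1}$ on the outer polygon and $\xi_j=\sum_{m=0}^{n-1}q_mz_j^{m+1}$ on the inner one, and we set $P_m=0$ for $m>M$.

At an outer vertex, we write in each mode $p_mz_j^{m+1}=p_mz_j^m(z_j-z_l)+p_mz_j^mz_l$. The first term does not contribute to the first sum in \eqref{eqDual}, by the equilibrium condition. Using \eqref{eqSumOther} and \eqref{eqSumSame}, and arguing symmetrically on the inner polygon, we obtain for $0\le m\le n-1$
\begin{equation}\label{eqModes}
\begin{aligned}
  -\alpha\mu_mp_m+\beta L(p_m-q_m)+m\beta(\lambda-1)q_m&=mP_m,\\
  -\beta\mu_mq_m+\alpha L(q_m-p_m)-m\alpha\lambda p_m&=mP_m .
\end{aligned}
\end{equation}
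The determinant of the left-hand side is $\mu_m\bigl(\alpha\beta\mu_m-L(\alpha+\beta)^2\bigr)$, which is negative for $m\ge1$. Hence $p_m=q_m=0$ for $m>M$.

By the equilibrium condition again, the second sum in \eqref{eqDual} is equal to $-\sum_{l\ne j}\gamma_l\xi_l/(z_j-z_l)$, which at an outer vertex is $\sum_{m\le M}(\alpha\nu_mp_m-\beta(\lambda-1)q_m)z_j^m$. Since $n>2M$, the functions $1,z,\bar z,\dotsc,z^M,\bar z^M$ are linearly independent on each polygon. Therefore, for $1\le m\le M$,
\begin{equation}\label{eqModesBis}
  P_m=\beta(\lambda-1)q_m-\alpha\nu_mp_m=-\alpha\lambda p_m-\beta\nu_mq_m .
\end{equation}
Inserted in \eqref{eqModes}, this gives $\beta L(p_m-q_m)=\theta\alpha p_m$ and $\alpha L(q_m-p_m)=\theta\beta q_m$, with $\theta=\mu_m-m\nu_m=\frac{m(m+1)}{2n}$. From these two relations and from \eqref{eqModesBis},
\[
  \alpha^2p_m+\beta^2q_m=0,\qquad\alpha(\lambda-\nu_m)p_m+\beta(\lambda-1+\nu_m)q_m=0 .
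\]
As $\alpha>0>\beta$ and $0\le\nu_m<1<\lambda$, we get $p_m=q_m=0$, and then $P_m=0$.

Finally, \eqref{eqModes} with $m=0$ gives $p_0=q_0$, so that $\xi_j=p_0z_j$. The second equation in \eqref{eqDual} becomes $(1-\gamma_j)\re p_0+P_0=0$ for every $j$. Since $\alpha\ne\beta$, we conclude that $\re p_0=P_0=0$.
\end{proof}

\section{Arbitrary equilibria in bounded domains and in the plane}
\label{sectExistence}

In this section, either $\Omega$ is a bounded Lipschitz domain, or $\Omega=\R^2$ and $H=0$. We allow $\mathbf{v}_0=(\nabla\psi_0)^\perp$ to be any smooth divergence-free field with \emph{constant} curl. Then $X\cdot\nabla\psi_0$ is a single-valued harmonic function for every $X\in\mathfrak{e}$. Our aim is the following statement.

\begin{theorem}\label{thmGeneral}
Let $(x_1,\dotsc,x_k)$ be a critical point of $\W$, let $\eta>0$ and $d\in\N$. For every small $\eps>0$ there exists $\omega_\eps=\sum_i\omega_{\eps,i}\in C_c^\infty(\Omega)$ satisfying \eqref{eqSize} and \eqref{eqMoments}, such that $\omega_\eps\nabla(\psi_0+G\omega_\eps)$ is the gradient of a function in $C_c^\infty(\Omega)$.
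\end{theorem}

The proof has two parts. Proposition~\ref{propSmooth} provides vorticities with prescribed moments which are stationary as soon as $3k$ scalar conditions hold, and Proposition~\ref{propChoice} selects the moments.

\subsection{Forces and torques}

Fix discs $B_i=B(x_i,\rho)$ whose closures are disjoint and contained in $\Omega$. Let $\omega=\sum_i\omega_i$, where $\omega_i$ is a measure with compact support in $B_i$. On $B_i$ the stream function $\psi=\psi_0+G\omega$ is equal to $\Gamma*\omega_i+h_i$, where
\[
  h_i=\psi_0+\int H(\cdot,y)\,d\omega_i(y)+\sum_{j\ne i}G\omega_j
\]
is smooth. For $\X=(X_1,\dotsc,X_k)\in\mathfrak{e}^k$, we set
\[
  \T_\X(\omega)=\sum_{i=1}^k\int X_i\cdot\nabla h_i\,d\omega_i .
\]
This linear form in $\X$ records the force and the torque on each vortex. For $\omega_*=\sum_i\kappa_i\delta_{x_i}$ one has
\begin{equation}\label{eqTW}
  \T_\X(\omega_*)=\sum_{i=1}^kX_i(x_i)\cdot\nabla_{x_i}\W(x_1,\dotsc,x_k).
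\end{equation}

\begin{lemma}\label{lemNecessary}
If $\omega\in L^\infty(\Omega)$ and $\nabla\cdot(\omega(\nabla\psi)^\perp)=0$, then $\T_\X(\omega)=0$ for every $\X\in\mathfrak{e}^k$.
\end{lemma}

\begin{proof}
Testing against $\zeta\in C_c^\infty(B_i)$ with $(\nabla\zeta)^\perp=X_i$ on $\supp\omega_i$ gives $\int\omega_iX_i\cdot\nabla\psi=0$. By \eqref{eqKilling}, $\int\omega_iX_i\cdot\nabla(\Gamma*\omega_i)=0$.
\end{proof}

\subsection{Smooth clusters with prescribed moments}

\begin{proposition}\label{propSmooth}
Let $M\ge1$ and $\eta>0$. There exist $\eps_0,r_0,C>0$ and, for $0<\eps<\eps_0$ and $q=(q_{i,m})\in\C^{kM}$ with $\abs{q}<r_0$, functions $\omega^{\eps,q}=\sum_i\omega_i^{\eps,q}\in C_c^\infty(\Omega)$ such that
\begin{enumerate}
\item[(i)] $q\mapsto\omega^{\eps,q}\in L^\infty(\Omega)$ is continuous, and the $\omega_i^{\eps,q}$ satisfy \eqref{eqSize};
\item[(ii)] $\int\omega_i^{\eps,q}=\kappa_i$ and $\int(x-x_i)^m\omega_i^{\eps,q}=\kappa_i\eps^mq_{i,m}$ for $1\le m\le M$;
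\item[(iii)] if $\T_\X(\omega^{\eps,q})=0$ for every $\X\in\mathfrak{e}^k$, then $\omega^{\eps,q}\nabla(\psi_0+G\omega^{\eps,q})$ is the gradient of a function in $C_c^\infty(\Omega)$.
\end{enumerate}
\end{proposition}

The proof takes four steps. Throughout, $(\hat\gamma,\hat z)$ is the cluster of Proposition~\ref{propCluster}.

\subsubsection{Step 1: The radial profile}

Take a radial nonnegative $\varpi_0\in C_c^\infty(B(0,1))$ with integral $1$, which is a positive constant near the origin. The radial function $U=\Gamma*\varpi_0$ satisfies $U'(r)<0$ for $r>0$ and $U(1)=0$. Hence $\varpi_0=f(U)$, where $f\in C^\infty(\R)$ is nonnegative, vanishes on $(-\infty,0]$ and is constant in a neighborhood of $[U(0),\infty)$. Let $B=B(0,2)$,
\[
  \mathcal{Y}=\{\phi\in C^1(\bar B):\phi(0)=0,\ \nabla\phi(0)=0\},\qquad \Pi g(y)=g(y)-g(0)-\nabla g(0)\cdot y .
\]

\begin{lemma}\label{lemLinear}
The operator $\mathcal{L}\phi=\phi-\Pi\bigl(\Gamma*(f'(U)\phi)\bigr)$ is invertible on $\mathcal{Y}$.
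\end{lemma}

\begin{proof}
Since $\mathcal{L}$ is a compact perturbation of the identity, it is enough to prove that it is injective. If $\mathcal{L}\phi=0$, the formula $\phi=\Pi(\Gamma*(f'(U)\phi))$ extends $\phi$ to a solution of $-\Delta\phi=f'(U)\phi$ in $\R^2$. A real Fourier coefficient $\phi_m(r)$ of order $m\ge0$ in the angle solves
\[
  \phi_m''+\frac{\phi_m'}{r}-\frac{m^2}{r^2}\phi_m+f'(U)\phi_m=0,
\]
and it is a multiple of $r^m$ near $0$. For $m\le1$ this multiple is zero because $\phi\in\mathcal{Y}$, so that $\phi_m=0$. For $m\ge2$ we have $\phi_m=O(r^{-m})$ at infinity. As $U'$ solves the equation with $m=1$, the quotient $\chi=\phi_m/U'$ satisfies $(rU'^2\chi')'=(m^2-1)U'^2\chi/r$. It tends to zero at $0$ and at infinity, and thus vanishes by the maximum principle.
\end{proof}

\subsubsection{Step 2: The shape of the cores}

The parameters are real numbers $\delta$ and $\eps$ close to $0$, and $\mathbf{p}=(\gamma_{ij},z_{ij})_{1\le i\le k,\,j\in J}$ close to $\hat{\mathbf{p}}=(\hat\gamma_j,\hat z_j)_{i,j}$. The unknowns are small functions $\phi_{ij}\in\mathcal{Y}$. We set
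\[
  u_{ij}=U+\phi_{ij},\qquad\varpi_{ij}=f(u_{ij}).
\]
The function $\varpi_{ij}$ is supported in $B(0,\frac32)$, and we extend it by zero. Let $\mu_{ij}$ be the image of the measure $\gamma_{ij}\varpi_{ij}\,dy$ under $y\mapsto z_{ij}+\delta y$, let $\mu_i=\sum_j\mu_{ij}$, and let $\omega_i$ be the image of $\kappa_i\mu_i$ under $z\mapsto x_i+\eps z$. With the functions $h_i$ associated to $\omega=\sum_i\omega_i$, define for $z$ near $\hat z_j$
\[
  h_{ij}(z)=\sum_{l\ne j}(\Gamma*\mu_{il})(z)+\kappa_i^{-1}h_i(x_i+\eps z).
\]
All these definitions make sense when $\delta$ or $\eps$ vanishes. When $\delta,\eps>0$, we have for $y\in B$
\begin{equation}\label{eqPsiCore}
  \kappa_i^{-1}\psi\bigl(x_i+\eps(z_{ij}+\delta y)\bigr)=\gamma_{ij}(\Gamma*\varpi_{ij})(y)+h_{ij}(z_{ij}+\delta y)+\mathrm{const}.
\end{equation}
We consider the system
\begin{equation}\label{eqCore}
  \phi_{ij}=\Pi\bigl(\Gamma*\varpi_{ij}-U+\gamma_{ij}^{-1}h_{ij}(z_{ij}+\delta\,\cdot\,)\bigr).
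\end{equation}
The points $z_{ij}$, $j \in J$, stay apart from each other, so that $h_{ij}$ only involves smooth kernels. The right-hand side of \eqref{eqCore} is therefore a smooth function of $(\phi,\mathbf{p},\delta,\eps)$ with values in $\mathcal{Y}$. When $\delta=0$ its last term is a constant, which $\Pi$ removes. Then $\phi=0$ is a solution, and the linearized system is given by $\mathcal{L}$ in each component. By Lemma~\ref{lemLinear} and the implicit function theorem, \eqref{eqCore} has a solution $\phi$ which depends smoothly on $(\mathbf{p},\delta,\eps)$ near $(\hat{\mathbf{p}},0,0)$ and vanishes for $\delta=0$.

For this solution there are vectors $b_{ij}\in\R^2$ such that, on $B$,
\begin{equation}\label{eqMultiplier}
  \gamma_{ij}(\Gamma*\varpi_{ij})(y)+h_{ij}(z_{ij}+\delta y)=\gamma_{ij}u_{ij}(y)+b_{ij}\cdot y+\mathrm{const}.
\end{equation}
By elliptic regularity, $u_{ij}$ and $\varpi_{ij}$ are smooth.

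\subsubsection{Step 3: The positions and strengths of the cores}

Let $F_{ij}=\int\nabla h_{ij}\,d\mu_{ij}$, and consider the smooth map
\[
  (\mathbf{p},\delta,\eps)\mapsto\Bigl(\pi_V(F_{ij})_{j\in J},\ \int d\mu_i,\ \int z\,d\mu_i,\ \dotsc,\ \int z^M\,d\mu_i\Bigr)_{1\le i\le k}.
\]
For $\delta=\eps=0$ it consists of $k$ independent copies of the map of Proposition~\ref{propCluster}. The implicit function theorem gives thus a smooth function $\mathbf{p}(q,\delta,\eps)$, with $\mathbf{p}(0,0,0)=\hat{\mathbf{p}}$, for which
\begin{equation}\label{eqProjected}
  \pi_V(F_{ij})_{j\in J}=0,\qquad\int d\mu_i=1,\qquad\int z^m\,d\mu_i=q_{i,m}\quad(1\le m\le M).
\end{equation}
We now fix a small $\delta>0$, and we take $\eps_0$ and $r_0$ small. The resulting vorticity $\omega^{\eps,q}=\omega$ has the density
\[
  \omega_i(x)=\sum_{j\in J}\frac{\kappa_i\gamma_{ij}}{\eps^2\delta^2}\,\varpi_{ij}\Bigl(\frac{x-x_i-\eps z_{ij}}{\eps\delta}\Bigr).
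\]
Since $\varpi_{ij}$ is uniformly close to $\varpi_0$ and $\sum_j\abs{\hat\gamma_j}<1+\eta$, (i) holds. Property (ii) follows from \eqref{eqProjected}.

\subsubsection{Step 4: Vanishing of the multipliers}

Let $X\in\mathfrak{e}$. The field $\tilde X(y)=X(z_{ij}+\delta y)$ is also in $\mathfrak{e}$. We have $\int\varpi_{ij}\tilde X\cdot\nabla u_{ij}=0$ because $\tilde X$ is divergence-free, and $\int\varpi_{ij}\tilde X\cdot\nabla(\Gamma*\varpi_{ij})=0$ by \eqref{eqKilling}. Hence \eqref{eqMultiplier} gives
\[
  \delta\int X\cdot\nabla h_{ij}\,d\mu_{ij}=b_{ij}\cdot\int X\,d\mu_{ij}.
\]
Taking first $X$ constant, and denoting by $c_{ij}$ the center of mass of $\mu_{ij}$, we obtain
\begin{equation}\label{eqForceMultiplier}
  \delta F_{ij}=b_{ij}\int d\mu_{ij},\qquad\int X\cdot\nabla h_{ij}\,d\mu_{ij}=F_{ij}\cdot X(c_{ij}).
\end{equation}
When the last identity is summed over $j$, the interactions between the cores of the $i$-th cluster cancel by \eqref{eqKilling}, and there remains
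\[
  \sum_{j\in J}F_{ij}\cdot X(c_{ij})=\frac{\eps}{\kappa_i^2}\int X\Bigl(\frac{x-x_i}{\eps}\Bigr)\cdot\nabla h_i(x)\,\omega_i(x)\,dx .
\]
Under the assumption of (iii), the right-hand side vanishes for every $X\in\mathfrak{e}$. By \eqref{eqProjected}, there is $Z_i\in\mathfrak{e}$ such that $F_{ij}=Z_i(\hat z_j)$ for all $j$, and so $\sum_jZ_i(\hat z_j)\cdot Z_i(c_{ij})=0$. The form $\sum_j\abs{X(\hat z_j)}^2$ is positive definite on $\mathfrak{e}$, and $c_{ij}$ is close to $\hat z_j$ if $\delta$, $\eps_0$ and $r_0$ were chosen small enough. Hence $Z_i=0$, and $b_{ij}=0$ by \eqref{eqForceMultiplier}.

By \eqref{eqPsiCore} and \eqref{eqMultiplier}, on each core $\psi$ is now equal to $\kappa_i\gamma_{ij}u_{ij}$ up to a constant. There, $\omega\nabla\psi$ is the gradient of a constant multiple of $\int_0^{u_{ij}}f$, which has compact support in the core. This proves (iii) and Proposition~\ref{propSmooth}. \qed

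\subsection{Choice of the moments}

From now on $(x_1,\dotsc,x_k)$ is a critical point of $\W$. Let $G_{ij}=G$ if $i\ne j$ and $G_{ii}=H$, and define
\begin{align*}
  K_\X(x,y)&=\bigl(X_i(x)\cdot\nabla_x+X_j(y)\cdot\nabla_y\bigr)G_{ij}(x,y)&&\text{on $B_i\times B_j$},\\
  \varphi_\X(x)&=X_i(x)\cdot\nabla\psi_0(x)+\sum_{j=1}^k\kappa_jK_\X(x,x_j)&&\text{on $B_i$}.
\end{align*}
These functions are bounded and harmonic in each variable. The functional $\T_\X$ is a polynomial of degree two in $\omega$ and vanishes at $\omega_*$ by \eqref{eqTW}, so that we have the exact expansion
\begin{equation}\label{eqExpansion}
  \T_\X(\omega_*+\sigma)=\dualprod{\sigma}{\varphi_\X}+\tfrac12\dualprod{\sigma\otimes\sigma}{K_\X}.
\end{equation}
Let $\mathcal{S}$ be the real span of the derivatives of order at least $d+1$ of $\delta_{x_1},\dotsc,\delta_{x_k}$. The directions that $\mathcal{S}$ does not control at first order form the space
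\[
  \mathfrak{k}=\{\X\in\mathfrak{e}^k:\dualprod{\sigma}{\varphi_\X}=0\text{ for every }\sigma\in\mathcal{S}\}.
\]
Thus $\X\in\mathfrak{k}$ if and only if $\varphi_\X$ is, on each $B_i$, a harmonic polynomial of degree at most $d$.

\begin{lemma}\label{lemCokernel}
If $\X\in\mathfrak{k}$, then $X_1=\dots=X_k$.
\end{lemma}

\begin{proof}
Let $\psi_*=\psi_0+\sum_j\kappa_jG(\cdot,x_j)$. By \eqref{eqKilling}, we can replace $H$ by $G$ in the definition of $K_\X$ off the diagonal. Hence, on $B_i\setminus\{x_i\}$,
\[
  \varphi_\X=X_i\cdot\nabla\psi_*+\sum_{j=1}^k\kappa_jX_j(x_j)\cdot\nabla_yG(\cdot,x_j).
\]
The right-hand side is harmonic in the connected set $\Omega\setminus\{x_1,\dotsc,x_k\}$, and so coincides with a polynomial in all this set. The sum does not depend on $i$. Therefore $(X_i-X_l)\cdot\nabla\psi_*$ is a polynomial, and in particular it is bounded near each $x_j$. Since $\nabla\psi_*=\kappa_j\nabla\Gamma(\cdot-x_j)+O(1)$ there, $X_i-X_l$ vanishes at $x_i$ and at $x_l$. A nonzero element of $\mathfrak{e}$ has at most one zero.
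\end{proof}

We can thus regard $\mathfrak{k}$ as a subspace of $\mathfrak{e}$. For $X\in\mathfrak{k}$, \eqref{eqKilling} shows that $K_X=(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y)H$ on every $B_i\times B_j$. If $\Omega$ is bounded, with outward normal $n$, Proposition~\ref{propGreen} gives for $\sigma\in\mathcal{S}$
\begin{equation}\label{eqHadamardSigma}
  \dualprod{\sigma\otimes\sigma}{K_X}=-\int_{\partial\Omega}(X\cdot n)\,g_\sigma^2,\qquad g_\sigma=\partial_n(G\sigma).
\end{equation}
We set $\mathfrak{s}=\{X\in\mathfrak{k}:X\cdot n=0\text{ a.e.\ on }\partial\Omega\}$ if $\Omega$ is bounded, and $\mathfrak{s}=\mathfrak{k}$ if $\Omega=\R^2$. In both cases $K_X=0$ for $X\in\mathfrak{s}$, by Proposition~\ref{propGreen} in the first one. Choose a basis $\X^1,\dotsc,\X^a$ of a complement of $\mathfrak{k}$ in $\mathfrak{e}^k$, and a basis $\X^{a+1},\dotsc,\X^b$ of a complement of $\mathfrak{s}$ in $\mathfrak{k}$. Define $\Lambda:\mathcal{S}\to\R^b$ by
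\[
  \Lambda_l(\sigma)=\begin{cases}\dualprod{\sigma}{\varphi_{\X^l}}&\text{if $l\le a$},\\ \frac12\dualprod{\sigma\otimes\sigma}{K_{\X^l}}&\text{if $l>a$}.\end{cases}
\]

\begin{proposition}\label{propChoice}
There exists an affine map $\sigma:\R^b\to\mathcal{S}$ such that $\Lambda\circ\sigma$ vanishes at $0$ and has an invertible differential there.
\end{proposition}

\begin{proof}
The linear forms $\Lambda_1,\dotsc,\Lambda_a$ are independent by the definition of $\mathfrak{k}$. Take $\sigma_1,\dotsc,\sigma_a\in\mathcal{S}$ dual to them, and let $\mathcal{S}'$ be their common kernel. We look for $\sigma(t)=\sigma_0+\sum_{l=1}^bt_l\sigma_l$ with $\sigma_0,\sigma_{a+1},\dotsc,\sigma_b\in\mathcal{S}'$. Then $\Lambda_l(\sigma(t))=t_l$ for $l\le a$. If $a=b$, we take $\sigma_0=0$. Otherwise $\Omega$ is bounded, and by \eqref{eqHadamardSigma} it remains to arrange that
\begin{equation}\label{eqQuadratic}
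  \R^{b-a}\ni t\mapsto\int_{\partial\Omega}w\,\Bigl(g_{\sigma_0}+\sum_{l>a}t_lg_{\sigma_l}\Bigr)^2,\qquad w=(\X^l\cdot n)_{a<l\le b},
\end{equation}
has a nondegenerate zero; this zero is then moved to the origin by changing $\sigma_0$.

The components $w_l$ of $w$ are bounded and linearly independent, and $\int_{\partial\Omega}w=0$ by the divergence theorem. Hence
\begin{equation}\label{eqModel}
  t\mapsto\int_{\partial\Omega}w\,(1+t\cdot w)^2
\end{equation}
vanishes at $0$, where its differential is the invertible matrix $2\int_{\partial\Omega}w\otimes w$. Take functions $\theta_N:\partial\Omega\to\{-1,1\}$ that converge weakly-$*$ to $0$, by alternating the sign on short arcs of equal length. By Proposition~\ref{propGreen}, the closure $E$ of $\{g_\sigma:\sigma\in\mathcal{S}'\}$ has finite codimension in $L^2(\partial\Omega)$. The distances from $\theta_N$ and from $\theta_Nw_l$ to $E$ tend therefore to $0$. We can thus choose $g_{\sigma_0}$ and $g_{\sigma_l}$ as close as we wish in $L^2(\partial\Omega)$ to $\theta_N$ and $\theta_Nw_l$, for some large $N$. Since $\theta_N^2=1$, the coefficients of the polynomial map \eqref{eqQuadratic} are then as close as we wish to those of \eqref{eqModel}, and the nondegenerate zero persists.
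\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Let $\sigma(t)$ be given by Proposition~\ref{propChoice}, and let $O\subset\R^b$ be a ball centered at $0$ on which $\Lambda\circ\sigma$ has nonzero Brouwer degree. (If $b=0$, there is no equation to solve.) Let $M$ be strictly larger than $d$ and than the orders of all the distributions $\sigma(t)$. The moments $\sigma_{i,m}(t)=\dualprod{\sigma(t)}{(x-x_i)^m\chi_{B_i}}$ vanish unless $d<m<M$. We apply Proposition~\ref{propSmooth} with
\[
  q_{i,m}=\kappa_i^{-1}\eps^{M-m}\sigma_{i,m}(t),\qquad t\in\bar O,
\]
which is admissible for small $\eps$ because $q=O(\eps)$. Call $\omega^t$ the resulting vorticity. It satisfies \eqref{eqSize} and \eqref{eqMoments}.

On each $B_i$, the moments of $\omega^t-\omega_*$ and of $\eps^M\sigma(t)$ agree up to the order $M$. For $m>M$, the moment of order $m$ of the former is at most $(1+\eta)\abs{\kappa_i}\eps^m$, and that of the latter vanishes. If $\varphi$ is harmonic and bounded on $\bigcup_iB_i$, its power series at the points $x_i$ and the Cauchy estimates give
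\[
  \abs{\dualprod{\omega^t-\omega_*-\eps^M\sigma(t)}{\varphi}}\le C\eps^{M+1}\sup\abs{\varphi},
\]
uniformly in $t\in\bar O$. We apply this to $\varphi_\X$, and to $K_\X$ in each variable. If $\X\in\mathfrak{k}$, the term $\dualprod{\omega^t-\omega_*}{\varphi_\X}$ is exactly zero by \eqref{eqMoments}. Hence \eqref{eqExpansion} yields
\begin{align*}
  \eps^{-M}\T_{\X^l}(\omega^t)&=\Lambda_l(\sigma(t))+O(\eps)&&\text{for $l\le a$},\\
  \eps^{-2M}\T_{\X^l}(\omega^t)&=\Lambda_l(\sigma(t))+O(\eps)&&\text{for $a<l\le b$},\\
  \T_\X(\omega^t)&=0&&\text{for $\X\in\mathfrak{s}$}.
\end{align*}
The left-hand sides are continuous in $t$. By the stability of the degree, for every small $\eps$ they vanish simultaneously at some $t_\eps\in O$. Then $\T_\X(\omega^{t_\eps})=0$ for every $\X\in\mathfrak{e}^k$, and we conclude by Proposition~\ref{propSmooth}~(iii).
\end{proof}

\section{Vortices of constant sign near a fold}
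\label{sectFold}

In this section we prove Theorem~\ref{thmFold}. Arguing by contradiction, we consider a solution $\omega\ge0$ supported in $B(x_*,\eps)$, which we normalize by $\int\omega=1$. We write $\psi=G\omega=\Gamma*\omega+h$. The constants $C$ and the required smallness of $\eps$ depend only on $\Omega$ and $x_*$. We shall show that the quantity
\[
  \D=\frac12+2\pi\int\omega\,(x-x_*)\cdot\nabla\psi
\]
is positive and satisfies $\D\le C\eps\D$.

\subsection{A Pohozaev identity}

After a similarity we can assume that $x_*=0$, that $e=1$, and that a conformal map $g$ from $\Omega$ onto the unit disc has the form $g(x)=x+b_2x^2+b_3x^3+b_4x^4+\dotsb$. We have
\[
  2\pi H(x,y)=\log\abs{1-g(x)\overline{g(y)}}-\log\Bigl\lvert\frac{g(x)-g(y)}{x-y}\Bigr\rvert .
\]
The condition $\nabla R(0)=0$ means that $b_2=0$. Then, denoting by $O_j$ real-analytic functions which vanish to order $j$ at the origin,
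\begin{equation}\label{eqH}
  2\pi H(x,y)=-\re\bigl(x\bar y+b_3(x^2+xy+y^2)+b_4(x^3+x^2y+xy^2+y^3)\bigr)+O_4 .
\end{equation}
In particular $2\pi R(x)=-\abs{x}^2-\re(3b_3x^2+4b_4x^3)+O_4$, and $0$ is a fold in the direction $1$ exactly when
\begin{equation}\label{eqFold}
  b_2=0,\qquad b_3=-\tfrac13,\qquad\re b_4\ne0 .
\end{equation}
Set $Y(x)=(1+6b_4x)/(6\re b_4)$, so that $Y(x)=x+X(x)$ with $X\in\mathfrak{e}$. A direct computation from \eqref{eqH} and \eqref{eqFold} gives
\begin{equation}\label{eqK}
  K(x,y):=\pi\bigl(Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y\bigr)H(x,y)=-x\cdot y+O_3 .
\end{equation}
The kernel $K$ is symmetric and, $Y$ being holomorphic, harmonic in each variable. By symmetrization, $\int\omega\,x\cdot\nabla(\Gamma*\omega)=-\frac1{4\pi}$, and by Lemma~\ref{lemNecessary}, $\int\omega\,X\cdot\nabla h=0$. Therefore
\begin{equation}\label{eqPohozaev}
  \D=2\pi\int\omega\,Y\cdot\nabla h=\iint K(x,y)\,\omega(x)\,\omega(y)\,dx\,dy .
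\end{equation}

\subsection{The isoperimetric deficit of the streamlines}

The function $\psi$ is positive and superharmonic, vanishes on $\partial\Omega$, and belongs to $W^{2,p}_{\mathrm{loc}}(\Omega)$ for every $p<\infty$. By the Morse--Sard theorem in $W^{2,p}_{\mathrm{loc}}$, $p>2$ \cite{dePascale}, almost every $t>0$ is a regular value. The level $\{\psi=t\}$ is then a finite union of $C^1$ Jordan curves, which we call streamlines. The interior $D$ of a streamline $\Sigma$ lies in $\Omega$ and, by the strong minimum principle, it is a connected component of $\{\psi>t\}$. Denoting by $d\ell$ the arc length on $\Sigma$, we attach to $\Sigma$ the quantities
\begin{gather*}
  T=\int_\Sigma\frac{d\ell}{\abs{\nabla\psi}},\qquad\nu=\frac{d\ell}{T\abs{\nabla\psi}},\qquad\mu=\abs{\nabla\psi}\,d\ell,\qquad c=\int x\,d\nu,\\
  \pi r^2=\abs{D},\qquad m=\int_D\omega,\qquad s=\int_{\{\psi>t\}}\omega .
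\end{gather*}
By Green's formula,
\begin{equation}\label{eqBalayage}
  -\Delta\bigl((\psi-t)\chi_D\bigr)=\omega\chi_D-\mu\qquad\text{in $\R^2$}.
\end{equation}
Hence $\int_D\varphi\,\omega=\int\varphi\,d\mu$ whenever $\varphi$ is harmonic near $\bar D$, and in particular $\mu$ has mass $m$. The isoperimetric and Cauchy--Schwarz inequalities give $4\pi^2r^2\le mT\le sT$. We define the deficit $\alpha\in[0,1)$ of $\Sigma$ by
\begin{equation}\label{eqDeficit}
  1-\alpha^2=\frac{4\pi^2r^2}{sT},\quad\text{so that}\quad s-m\le s\alpha^2\quad\text{and}\quad\frac{4\pi^2r^2}{mT}\ge1-\alpha^2 .
\end{equation}

Near a regular point we can use $\psi$ as one of two $C^1$ coordinates, and the equation says that $\omega$ does not depend on the other one. Thus, for almost every $t$, $\omega$ is equal to a constant $\omega_\Sigma$ almost everywhere on each streamline of level $t$. Moreover $\omega=-\Delta\psi=0$ almost everywhere on $\{\nabla\psi=0\}$. By the coarea formula,
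\[
  \E[\Phi]=\int_0^\infty\sum_{\Sigma\subset\{\psi=t\}}\Phi(\Sigma)\,\omega_\Sigma T\,dt
\]
is the expectation for a probability measure on the streamlines, and
\begin{equation}\label{eqCoarea}
  \int\varphi\,\omega=\E\Bigl[\int\varphi\,d\nu\Bigr]
\end{equation}
for every bounded Borel function $\varphi$. This probability is carried by streamlines contained in $B(0,\eps)$, and we only consider those. For them, $\abs{c}\le\eps$ and $r\le\eps$. Every level of $\psi$ is negligible for $\omega\,dx$, so that, by symmetry, $\E[s]=\frac12$. The divergence theorem gives $\int x\cdot\nabla\psi\,d\nu=-2\pi r^2/T$, and we obtain
\begin{equation}\label{eqDisDeficit}
  \D=\E\Bigl[s-\frac{4\pi^2r^2}{T}\Bigr]=\E[s\alpha^2].
\end{equation}

The next lemma follows Hurwitz's proof of the isoperimetric inequality.

\begin{lemma}\label{lemRound}
There is an absolute constant $\alpha_0\in(0,\frac12)$ such that, if $\alpha\le\alpha_0$, then $B(c,r/2)\subset D$ and $\bar D\subset B(c,2r)$, and both $\nu$ and $\mu/m$ are within $C\alpha$, in total variation, of the complex measure $\frac{dz}{2\pi\ii(z-c)}$ on the positively oriented curve $\Sigma$. Consequently, if $\varphi$ is harmonic in $B(c,2r)$,
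\begin{equation}\label{eqMeanValue}
  \Bigl\lvert\int\varphi\,d\nu-\varphi(c)\Bigr\rvert+\Bigl\lvert\frac1m\int\varphi\,d\mu-\varphi(c)\Bigr\rvert\le C\alpha r\sup_{B(c,2r)}\abs{\nabla\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\Sigma$ positively by $z(\theta)=\sum_lz_le^{\ii l\theta}$, with $\abs{z'}=\frac T{2\pi}\abs{\nabla\psi}$. Then $z_0=c$,
\[
  r^2=\sum_ll\abs{z_l}^2,\qquad\varrho^2:=\frac{mT}{4\pi^2}=\sum_ll^2\abs{z_l}^2,\qquad\nu=\frac{d\theta}{2\pi},\qquad\frac\mu m=\frac{\abs{z'}^2}{\varrho^2}\frac{d\theta}{2\pi}.
\]
By \eqref{eqDeficit}, $\sum_{l\ne1}l^2\abs{z_l}^2\le2(\varrho^2-r^2)\le2\alpha^2\varrho^2$. Thus $\varrho$ and $\abs{z_1}$ are both $r(1+O(\alpha^2))$, and $z=c+z_1e^{\ii\theta}+\zeta(\theta)$ with $\lVert\zeta\rVert_{L^\infty}+\lVert\zeta'\rVert_{L^2}\le C\alpha r$. This gives the inclusions. It also shows that $z'/(\ii(z-c))$ and $\abs{z'}^2/\varrho^2$ are within $C\alpha$ of $1$ in $L^1(0,2\pi)$. For \eqref{eqMeanValue}, write $\varphi-\varphi(c)$ as the real part of a holomorphic function vanishing at $c$ and use Cauchy's formula.
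\end{proof}

\subsection{Lower bound on the deficit}

The boundary induces a nonzero strain at the fold, and this prevents the streamlines from being too round.

\begin{lemma}\label{lemLower}
If $\eps$ is small enough, then $\E[sr^4]\le C\D$. In particular, $\D>0$.
\end{lemma}

\begin{proof}
By \eqref{eqDisDeficit}, it suffices to prove that
\begin{equation}\label{eqLowerPointwise}
  r^2\le C\alpha+C\sqrt{\D/s}.
\end{equation}
This is clear if $\alpha>\alpha_0$, so assume that $\alpha\le\alpha_0$. By \eqref{eqBalayage}, $\Gamma*\mu+\Gamma*(\omega\chi_{\Omega\setminus D})+h=t$ in $D$. We apply $4\pi\partial_z^2$ at the point $c$. Since $4\pi\partial_z^2\Gamma=z^{-2}$ and, by \eqref{eqH} and \eqref{eqFold}, $4\pi\partial_z^2h(c)=\frac23+O(\eps)$, we get
\begin{equation}\label{eqStrain}
  \frac12\le\Bigl\lvert\int\frac{d\mu}{(z-c)^2}\Bigr\rvert+\int_{\{\psi>t\}\setminus D}\frac{\omega}{\abs{z-c}^2}+\Bigl\lvert\int_{\{\psi<t\}}\frac{\omega}{(z-c)^2}\Bigr\rvert .
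\end{equation}
We have $\abs{z-c}\ge r/2$ outside $D$. The first term is at most $C\alpha/r^2$, by Lemma~\ref{lemRound} and because $\int_\Sigma(z-c)^{-3}\,dz=0$. The second one is at most $4\alpha^2/r^2$ by \eqref{eqDeficit}.

For the third term, let $\Sigma'$ be a streamline of level $t'<t$, whose quantities we mark with primes; note that $s'\ge s$. We claim that
\begin{equation}\label{eqOuter}
  \Bigl\lvert\int\frac{d\nu'}{(z-c)^2}\Bigr\rvert\le\frac{C\alpha'}{r^2}\sqrt{\frac{s'}{s}} .
\end{equation}
The left-hand side never exceeds $4/r^2$, which settles the case $\alpha'>\alpha_0$. If $c\notin D'$, then $D$ lies in another component of $\{\psi>t'\}$ than $D'$. By \eqref{eqDeficit}, $s'\alpha'^2\ge s'-m'\ge m\ge s/2$, and \eqref{eqOuter} follows again. In the remaining case $\alpha'\le\alpha_0$ and both $c$ and $c'$ are in $D'$. Then $\int_{\Sigma'}(z-c)^{-2}(z-c')^{-1}\,dz=0$, and Lemma~\ref{lemRound} applied to $\Sigma'$ gives \eqref{eqOuter}.

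By \eqref{eqCoarea}, \eqref{eqOuter}, the Cauchy--Schwarz inequality and \eqref{eqDisDeficit}, the third term in \eqref{eqStrain} is at most $Cr^{-2}\sqrt{\D/s}$. This proves \eqref{eqLowerPointwise}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmFold}]
By \eqref{eqPohozaev}, the symmetry of $K$ and \eqref{eqCoarea},
\[
  \D=2\,\E[I],\qquad I=\int_\Sigma\int_{\{\psi>t\}}K(x,y)\,\omega(y)\,dy\,d\nu(x).
\]
By \eqref{eqK}, $\abs{K}\le C\eps^2$ on $B(0,\eps)^2$. If $\alpha>\alpha_0$, we have therefore $I\le C\eps^2s\alpha^2$. If $\alpha\le\alpha_0$, the same bound holds for the contribution of $y\notin D$, by \eqref{eqDeficit}. By \eqref{eqBalayage}, the contribution of $y\in D$ is $\iint K\,d\mu\,d\nu$. We apply \eqref{eqMeanValue} in each variable to the remainder in \eqref{eqK}, and in the variable $y$ to $c\cdot y=\int x\cdot y\,d\nu(x)$. This yields
\[
  \frac1m\iint K\,d\mu\,d\nu\le-\abs{c}^2+C\alpha r\abs{c}+C\abs{c}^3+C\alpha r(\abs{c}+r)^2 .
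\]
For small $\eps$, the right-hand side is at most $C(\alpha^2r^2+\alpha r^3)\le C\eps(\alpha^2+r^4)$. In all cases $I\le C\eps s(\alpha^2+r^4)$. By \eqref{eqDisDeficit} and Lemma~\ref{lemLower}, we obtain $0<\D\le C\eps\D$, which is impossible when $\eps$ is small.
\end{proof}

\section{Desingularized solutions of the Euler equation}
\label{sectEuler}

\subsection{Stationary vortices in bounded domains}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\omega_\eps$ be given by Theorem~\ref{thmGeneral}, let $\psi_\eps=\psi_0+G\omega_\eps$, and write $\omega_\eps\nabla\psi_\eps=\nabla\mathcal{B}_\eps$ with $\mathcal{B}_\eps\in C_c^\infty(\Omega)$. As $\mathbf{v}_0$ is irrotational, the field $\mathbf{v}_\eps=(\nabla\psi_\eps)^\perp$ has vorticity $\omega_\eps$, and
\[
  \mathbf{v}_\eps\cdot\nabla\mathbf{v}_\eps=\tfrac12\nabla\abs{\mathbf{v}_\eps}^2+\omega_\eps\nabla\psi_\eps .
\]
It solves thus \eqref{eqEuler} with the single-valued pressure $p_\eps=-\frac12\abs{\mathbf{v}_\eps}^2-\mathcal{B}_\eps$.
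\end{proof}

Together with the known necessary condition \cite{WangZuo}, this characterizes the limits of concentrated stationary flows.

\begin{corollary}
Let $x_1,\dotsc,x_k$ be distinct points of a bounded Lipschitz domain. Then $(x_1,\dotsc,x_k)$ is a critical point of $\W$ if and only if there are smooth solutions of \eqref{eqEuler} of the form \eqref{eqBiotSavart} whose vorticities $\omega_n$ have supports shrinking to $\{x_1,\dotsc,x_k\}$ and converge to $\sum_i\kappa_i\delta_{x_i}$ weakly as measures. In this case one can require in addition that $\abs{\omega_n}$ converges weakly to $\sum_i\abs{\kappa_i}\delta_{x_i}$.
\end{corollary}

\begin{proof}
Given a critical point, apply Theorem~\ref{thmMain} with $\eta=1/n$ and $\eps_n<1/n$ small enough. Conversely, $\T_\X(\omega_n)=0$ by Lemma~\ref{lemNecessary}. The kernels in $\T_\X$ are continuous, so that $\T_\X(\omega_*)=0$, and we conclude by \eqref{eqTW}.
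\end{proof}

\subsection{Rotating and translating vortices}

Let $\Omega$ be the plane or a disc, and let $X\in\mathfrak{e}$ generate a group $(\Phi_t)_{t\in\R}$ of rigid motions of $\Omega$. A relative equilibrium is a solution of the point vortex system, without background flow, of the form $x_i(t)=\Phi_t(x_i)$.

\begin{corollary}
For every relative equilibrium, every $\eta>0$ and $d\in\N$, and every small $\eps>0$, there exists $\omega_\eps\in C_c^\infty(\Omega)$ satisfying \eqref{eqSize} and \eqref{eqMoments} such that $\omega_\eps\circ\Phi_{-t}$ is the vorticity of a solution of the time-dependent Euler equation.
\end{corollary}

\begin{proof}
The field $\mathbf{v}_0=-X$ has constant curl, and $(x_1,\dotsc,x_k)$ is a critical point of the corresponding function $\W$. Theorem~\ref{thmGeneral} gives $\omega_\eps$ with $((\nabla G\omega_\eps)^\perp-X)\cdot\nabla\omega_\eps=0$. Since $G$ is invariant under $\Phi_t$, this is the vorticity equation for $\omega_\eps\circ\Phi_{-t}$.
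\end{proof}

\subsection{A domain with a fold}
\label{sectExample}

Consider the polynomial
\[
  \Psi(\zeta)=\zeta+\frac{\zeta^3}{3}+\frac{\zeta^4}{20}+\frac{\zeta^5}{10}.
\]
If $\zeta^2=e^{\ii\theta}$, then
\[
  \re\Psi'(\zeta)\ge1+\cos\theta+\tfrac12\cos2\theta-\tfrac15=(\cos\theta+\tfrac12)^2+\tfrac1{20}.
\]
Hence $\re\Psi'>0$ in a neighborhood of the closed unit disc, and $\Psi$ maps the unit disc conformally onto a domain $\Omega$ with analytic boundary. The inverse map is $g(x)=x-\frac{x^3}3-\frac{x^4}{20}+\dotsb$, which satisfies \eqref{eqFold}. A point vortex at the origin of this domain is therefore at rest. It is a limit of smooth stationary flows by Theorem~\ref{thmMain}. By Theorem~\ref{thmFold}, every such flow whose vorticity is supported close enough to the origin has vorticity of both signs.

\appendix

\section{The Green function of a Lipschitz domain}

Let $\Omega$ be a bounded Lipschitz domain. We have $G(x,y)=G_D(x,y)+\sum_{h,l}a_{hl}Z_h(x)Z_l(y)$, where $G_D$ is the Dirichlet Green function, the matrix $(a_{hl})$ is symmetric, and the $Z_h$ are the harmonic functions equal to $1$ on the boundary of one hole and to $0$ on the rest of $\partial\Omega$ (see \cite[\S 3]{SVS}). We use two facts, which are classical for smooth domains and are due to B.~Dahlberg \cite{Dahlberg}, D.~Jerison and C.~Kenig \cite{JK} and G.~Verchota \cite{Verchota} for Lipschitz ones.
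\begin{enumerate}
\item[(a)] Let $u$ be harmonic in $\Omega$ near $\partial\Omega$, continuous up to $\partial\Omega$ and locally constant on $\partial\Omega$. Then $\nabla u$ has almost everywhere a nontangential limit $(\partial_nu)n$, and its truncated nontangential maximal function is bounded in $L^2(\partial\Omega)$ in terms of the supremum of $\abs{u}$ near $\partial\Omega$.
\item[(b)] For $g\in L^2(\partial\Omega)$, the Poisson integral $y\mapsto-\int_{\partial\Omega}g\,\partial_nG_D(\cdot,y)$ has the nontangential limit $g$ almost everywhere.
\end{enumerate}
By (a), $y\mapsto\partial_nG(\cdot,y)$ is a harmonic map from $\Omega$ into $L^2(\partial\Omega)$. Thus $g_\sigma=\partial_n(G\sigma)$ is defined for every distribution $\sigma$ with compact support in $\Omega$. The identity below is Hadamard's variational formula for a rigid motion.

\begin{proposition}\label{propGreen}
For $X\in\mathfrak{e}$ and $x,y\in\Omega$,
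\[
  \bigl(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\bigr)H(x,y)=-\int_{\partial\Omega}(X\cdot n)\,\partial_nG(\cdot,x)\,\partial_nG(\cdot,y).
\]
Moreover, the closure of $\{g_\sigma:\sigma\in\mathcal{S}\}$ has finite codimension in $L^2(\partial\Omega)$.
\end{proposition}

\begin{proof}
By continuity and \eqref{eqKilling}, we can assume that $x\ne y$ and replace $H$ by $G$. Let $u=G(\cdot,x)$ and $v=G(\cdot,y)$. Since $X\in\mathfrak{e}$, the field
\[
  (X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)X
\]
has divergence $-(X\cdot\nabla u)(y)\,\delta_y-(X\cdot\nabla v)(x)\,\delta_x$. By (a), its normal component on $\partial\Omega$ is $(X\cdot n)\,\partial_nu\,\partial_nv$. We apply the divergence theorem on smooth subdomains that approximate $\Omega$ nontangentially \cite{Verchota}, and we pass to the limit by (a) and dominated convergence. This proves the identity.

Let now $g\in L^2(\partial\Omega)$ be orthogonal to every $g_\sigma$ with $\sigma\in\mathcal{S}$. All the derivatives of order larger than $d$ of the harmonic function $y\mapsto-\int_{\partial\Omega}g\,\partial_nG(\cdot,y)$ vanish at $x_1$, so that this function is a polynomial of degree at most $d$. It is also the sum of the Poisson integral of $g$ and of a linear combination of the $Z_h$. By (b), $g$ belongs to the finite-dimensional space spanned by the polynomials of degree at most $d$ and the locally constant functions on $\partial\Omega$.
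\end{proof}

\end{document}
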